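\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\F}{\mathbb F_2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal pebbling of the hypercube from a single linear code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pachter's theorem that the hypercube $Q_n$ has optimal pebbling
number $\Theta((4/3)^n)$, in the explicit form
\[
\left(\frac43\right)^n\,\le\, o(Q_n)\,\le\, 10^6\left(\frac43\right)^n.
\]
\end{abstract}

\section*{Introduction}

In graph pebbling, a distribution $D$ puts $D(u)\ge 0$ pebbles on each vertex $u$ of a
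graph $G$, and a move trades two pebbles on a vertex for one pebble on a neighbor.  The
subject began with Chung's paper~\cite{Chung} on the hypercube $Q_n$.

Call $D$ solvable if each vertex, taken by itself as a target, can be given a pebble by a
sequence of moves.  The least number of pebbles in a solvable distribution is the optimal
pebbling number $o(G)$ of Pachter, Snevily and Voxman~\cite{PSV}, who asked for its value
on $Q_n$.  Moews~\cite{Moews} showed that
\[
(4/3)^n\,\le\, o(Q_n)\,\le\,(4/3)^{n+O(\log n)},
\]
obtaining the upper bound from covering codes, and Fu, Huang and Shiue~\cite{FHS} sharpened
it to $O(n^{3/2}(4/3)^n)$.  Explicit distributions with larger growth rates were built from
products by Herscovici, Hester and Hurlbert~\cite{HHH} and from error-correcting codes by
Herscovici~\cite{Herscovici}.  The order of magnitude was settled by
Pachter~\cite{Pachter}, who proved that $o(Q_n)=\Theta((4/3)^n)$.  We reprove this result.

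\begin{theorem}[Main theorem]\label{thm:main}
For every $n\ge 1$,
\[
\left(\frac43\right)^n\,\le\, o(Q_n)\,\le\, 10^6\left(\frac43\right)^n.
\]
\end{theorem}

The proof in~\cite{Pachter} first meets a large demand with random piles, by means of an
annulus around each target, two Chernoff bounds and a union bound over the targets.  It then
recurses from dimension $n$ to dimension about $\sqrt{n\log n}$, keeping track of the pile
sizes and of the accumulated loss.  The (unoptimized) constant certified there exceeds
$10^{10^{12}}$.  Here we put equal piles on the words of one linear code and move them
toward the target one coordinate at a time.  Linearity handles all targets at once, so no
concentration inequality, union bound over targets or recursion on scales is needed.  The
estimates reduce to a telescoping sum and two geometric series.

Several ingredients are borrowed.  Piles on codewords appear
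in~\cite{Moews,Herscovici}, and moving through a product one factor at a time appears
in~\cite{HHH,Pachter}.  Expanding a distance enumerator over sets of coordinates goes back
to Greene~\cite{Greene}; for related comparisons between noise and erasures see
Samorodnitsky~\cite{Samorodnitsky} and Pathegama and Barg~\cite{PB}.  Our code is a random
causal linear code, of the kind studied by Sukhavasi and Hassibi~\cite{SH}, and we analyze
it by the rank estimate familiar from the erasure channel~\cite{Elias} together with
Gallager's device of taking a fractional power of a probability bound~\cite{Gallager}.  The
new step is Lemma~\ref{lem:sweep}, which turns such a code into a solvable distribution.
No result from these papers is assumed.

\section*{Lower bound}

We identify the vertices of $Q_n$ with $\F^n$ and write $d$ for Hamming distance.  The
following argument is the standard one; see~\cite{Moews,BundeEtAl}.

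\begin{proposition}[Lower bound]\label{prop:lower}
A distribution on $Q_n$ that can deliver $T$ pebbles to any target has at least $T(4/3)^n$
pebbles.  In particular, $o(Q_n)\ge(4/3)^n$.
\end{proposition}
\begin{proof}
Give a pebble at $u$ the weight $2^{-d(u,v)}$, where $v$ is the target.  A move replaces
two pebbles of equal weight by one of at most twice that weight, so the total weight never
goes up.  Hence $\sum_u D(u)2^{-d(u,v)}\ge T$ for every $v$.  Now average over $v$.  The
mean of $2^{-d(u,v)}$ is $(3/4)^n$ for each $u$, and so $(3/4)^n\sum_uD(u)\ge T$.
\end{proof}

\section*{Upper bound}

Write $[i]=\{1,\dots,i\}$, and let $u_J$ be the restriction of a word $u$ to a set $J$ of
coordinates.

\begin{definition}[Free sets]\label{def:free}
Let $C\subseteq\F^n$ be a linear code, that is, a subspace.  For $0\le i\le n$ let
$C_i=\{c_{[i]}:c\in C\}$ be its set of prefixes of length $i$; thus $C_n=C$, and $C_0$
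consists of the empty word.  A set $J\subseteq[n]$ is \emph{free} if the map $c\mapsto c_J$
takes $C$ onto $\F^J$.  Let
\[
p(C)\,=\,\left(\frac23\right)^n\sum_{J\text{ free}}2^{-|J|}
\]
be the probability that $J$ is free when each coordinate joins $J$ independently with
probability $1/3$.
\end{definition}

Subsets of free sets are free.  Also, the fibers of a surjective linear map have equal
size, so for every $v\in\F^n$ and every free $J\subseteq[i]$,
\begin{equation}\label{eq:fiber}
\#\{u\in C_i: u_J=v_J\}\,=\,2^{-|J|}|C_i|.
\end{equation}

The weight $2^{-d(u,v)}$ is the proportion of all sets $J$ for which $u_J=v_J$.  The idea
of the next lemma is to count only the free sets.  By~\eqref{eq:fiber}, the initial weight
and the bound on the rounding loss then do not depend on the target.

\begin{lemma}[Sweep lemma]\label{lem:sweep}
Put $S$ pebbles on each word of a linear code $C\subseteq\F^n$.  Then any target can be
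given at least
\[
p(C)\,S\,|C|\left(\frac34\right)^n-\frac{L}{2}
\quad\text{pebbles, where}\quad
L\,=\,\sum_{i=0}^{n-1}|C_i|\left(\frac34\right)^i.
\]
\end{lemma}
\begin{proof}
Fix a target $v$.  We correct the coordinates in the order $n,n-1,\dots,1$.  For
$u\in\F^i$, let $D_i(u)$ be the number of pebbles on $(u,v_{i+1},\dots,v_n)$ just after
the coordinates beyond $i$ have been corrected; $D_n$ is the initial distribution.  To
correct coordinate $i$, make as many moves as possible in direction $i$ from each of these
piles whose $i$th coordinate differs from $v_i$, and abandon any odd pebble.  Thus
\begin{equation}\label{eq:step}
D_{i-1}(u)\,=\,D_i(u,v_i)+\left\lfloor \frac{D_i(u,1-v_i)}{2}\right\rfloor
\qquad(u\in\F^{i-1}),
\end{equation}
and each $D_i$ is supported on $C_i$.  For $J\subseteq[i]$ define
\[
N_i(J)\,=\sum_{u\in C_i,\ u_J=v_J}D_i(u),
\qquad\text{and let}\qquad
\Phi_i\,=\,2^{-i}\sum_{J\subseteq[i]\text{ free}}N_i(J).
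\]
Then $\Phi_0$ is the number of pebbles that end on $v$, while~\eqref{eq:fiber} gives
\[
\Phi_n\,=\,2^{-n}S\,|C|\sum_{J\text{ free}}2^{-|J|}\,=\,p(C)\,S\,|C|\left(\frac34\right)^n.
\]

Let $J\subseteq[i-1]$ be free.  By~\eqref{eq:step} and~\eqref{eq:fiber},
\begin{align*}
N_i(J)+N_i(J\cup\{i\})
&\,=\sum_{u\in C_{i-1},\ u_J=v_J}\bigl(2D_i(u,v_i)+D_i(u,1-v_i)\bigr)\\
&\,\le\sum_{u\in C_{i-1},\ u_J=v_J}\bigl(2D_{i-1}(u)+1\bigr)
\,=\,2N_{i-1}(J)+2^{-|J|}|C_{i-1}|.
\end{align*}
Every free subset of $[i]$ has the form $J$ or $J\cup\{i\}$ for such a $J$, and
$N_i\ge0$.  Summing over $J$ and using $\sum_{J\subseteq[i-1]}2^{-|J|}=(3/2)^{i-1}$, we get
\[
\Phi_i\,\le\,\Phi_{i-1}+\frac12\,|C_{i-1}|\left(\frac34\right)^{i-1}.
\]
Adding these inequalities for $i=1,\dots,n$ gives $\Phi_0\ge\Phi_n-L/2$.
\end{proof}

We want $p(C)$ bounded below and $L$ bounded above.  The first asks that $\dim C_i$ grow
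faster than $i/3$, and the second that it grow more slowly than $i\log_2(4/3)$.  There is
room for both, because $1/3<2/5<\log_2(4/3)$.

\begin{lemma}[Choice of the code]\label{lem:code}
For every $n\ge1$ there is a linear code $C\subseteq\F^n$ with
\[
p(C)\,\ge\,\frac12
\qquad\text{and}\qquad
\sum_{i=0}^{n}|C_i|\left(\frac34\right)^i\,\le\,10^6.
\]
\end{lemma}
\begin{proof}
Let $k_i=\lceil 2i/5\rceil+12$.  Choose linear forms $g_1,\dots,g_n$ on $\F^{k_n}$
independently, with $g_i$ uniform among the $2^{k_i}$ forms that involve only the first
$k_i$ variables, and set
\[
C\,=\,\{(g_1(x),\dots,g_n(x)):x\in\F^{k_n}\}.
\]
A prefix of length $i$ is determined by the first $k_i$ variables, so $|C_i|\le2^{k_i}$.
Since $2^{2/5}<1.32$, every choice of the forms gives
\begin{equation}\label{eq:size}
\sum_{i=0}^{n}|C_i|\left(\frac34\right)^i\,\le\,2^{13}\sum_{i\ge0}0.99^{\,i}\,<\,10^6.
\end{equation}

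A set $J$ is free exactly when the forms $g_j$, $j\in J$, are linearly independent.  So if
$J$ is not free, then for some $i\in J$ the form $g_i$ lies in the span of the $g_j$ with
$j\in J\cap[i-1]$.  For fixed $J$ and $i$ this span has at most $2^m$ elements, where
$m=|J\cap[i-1]|$, and it therefore contains $g_i$ with probability at most
\[
\min\{1,2^{m-k_i}\}\,\le\,2^{(m-k_i)/2}.
\]
Now let $J$ be random as in Definition~\ref{def:free}, independently of the forms.  The
event $i\in J$ has probability $1/3$ and is independent of $m$, and
$\mathbb E\,2^{m/2}=\alpha^{i-1}$ with $\alpha=(2+\sqrt2)/3$.  Hence
\begin{equation}\label{eq:failure}
\mathbb E\,[1-p(C)]
\,\le\,\frac13\sum_{i=1}^n\alpha^{i-1}2^{-k_i/2}
\,\le\,\frac1{192}\sum_{i\ge1}\alpha^{i-1}2^{-i/5}
\,=\,\frac1{192\,(2^{1/5}-\alpha)}\,<\,\frac12,
\end{equation}
because $2^{1/5}>1.1486$ and $\alpha<1.1381$.  Some choice of the forms thus has
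$p(C)\ge1/2$.
\end{proof}

It remains to choose the pile size.

\begin{theorem}[Upper bound]\label{thm:upper}
$o(Q_n)\le10^6(4/3)^n$ for every $n\ge1$.
\end{theorem}
\begin{proof}
Take $C$ from Lemma~\ref{lem:code}, and let $S$ be the least integer with
$S|C|(3/4)^n>L$.  By Lemma~\ref{lem:sweep}, piles of size $S$ on $C$ can give any target a
positive number of pebbles, so they form a solvable distribution.  By the minimality of
$S$, its size $S|C|$ satisfies
\[
S\,|C|\left(\frac34\right)^n\,\le\,L+|C|\left(\frac34\right)^n
\,=\,\sum_{i=0}^{n}|C_i|\left(\frac34\right)^i\,\le\,10^6.\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:main}.

\section*{Larger demands}

Let $o_T(Q_n)$ be the least size of a distribution that can deliver $T$ pebbles to any
target.  The main lemma of~\cite{Pachter} gives $o_T(Q_n)\le(1+\delta)T(4/3)^n$ once $T$
passes a threshold that grows with $n$.  As a by-product of the proof above, a threshold
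depending only on $\delta$ suffices for this inequality.

\begin{proposition}[Uniform bound for all demands]\label{prop:demand}
For all integers $n,T\ge1$,
\[
T\left(\frac43\right)^n\,\le\,o_T(Q_n)\,\le\,
\bigl(T+2\cdot10^6\,T^{2/3}\bigr)\left(\frac43\right)^n.
\]
\end{proposition}
\begin{proof}
The left inequality is Proposition~\ref{prop:lower}.  For the right one, take the integer
$b\ge0$ with $2^b\le T^{1/3}<2^{b+1}$, and add $2b$ to every $k_i$ in the proof of
Lemma~\ref{lem:code}.  This multiplies the bound~\eqref{eq:size} by $4^b$ and the
bound~\eqref{eq:failure} by $2^{-b}$.  We obtain a code with $p=p(C)\ge1-2^{-b-1}$, whence
$1/p\le1+2^{-b}\le2$.  Let $S$ be the least integer with $pS|C|(3/4)^n\ge T+L/2$.  Piles of
size $S$ on $C$ meet the demand by Lemma~\ref{lem:sweep}, and
\[
S\,|C|\left(\frac34\right)^n\,\le\,\frac Tp+L+|C|\left(\frac34\right)^n
\,\le\,T+2^{-b}T+10^6\,4^b\,\le\,T+(2+10^6)\,T^{2/3}.\qedhere
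\]
\end{proof}

So the lower bound is asymptotically exact as $T\to\infty$, uniformly in the dimension.
For $T=1$ we have not tried to find the best constant, and we do not know whether
$o(Q_n)(3/4)^n$ converges.

\end{document}
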